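\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\iv}{^{-1}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{A short proof of the Olshanskii--Sapir embedding theorem for groups with solvable power problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof, without $S$-machines, of a theorem of Olshanskii and Sapir: a countable group whose power problem is solvable is a subgroup of a finitely presented group with two generators in which the conjugacy and power problems are solvable.
\end{abstract}

\section{Introduction}

A countable group will always come with a recursive presentation on a finite or infinite list of generators, and algorithms take words in these generators as input. The {\em power problem} asks, for given elements $u$ and $v$, whether $v=u^n$ with $n\ne 0$. Putting $u=1$ gives the word problem, and putting $v=1$ asks whether $u$ has finite order. Hence the power problem is solvable exactly when one can compute the set $\{n\in\mathbb Z : u^n=v\}$, which is empty or a coset of a subgroup of $\mathbb Z$. We call a subgroup {\em recursive} if membership in it is decidable.

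Problem 5.21 of \cite{Kour}, due to Collins, concerns embeddings into finitely presented groups with solvable conjugacy problem. Olshanskii and Sapir \cite{OS2} showed that such an embedding exists whenever the power problem is solvable. The aim of this paper is to give a simpler proof of their result.

\begin{theorem}\label{th1}
Let $G$ be a countable group whose power problem is solvable. Then $G$ is a subgroup of a finitely presented group with two generators in which both the conjugacy problem and the power problem are solvable.
\end{theorem}

\begin{remark}
A solution of the word problem in $G$ would not suffice, even for torsion-free $G$. This was shown by Darbinyan \cite{Da}.
\end{remark}

The same argument gives the second theorem of \cite{OS2}, whose finitely generated case is the subject of the memoir \cite{OS1}.

\begin{theorem}\label{th2}
Let $G$ be a countable group whose conjugacy problem is solvable. Then $G$ is a subgroup of a finitely presented group with two generators whose conjugacy problem is solvable.
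\end{theorem}

The proofs in \cite{OS2} rest on \cite{OS1}, where a group is built from two $S$-machines and its annular diagrams are analyzed over more than a hundred pages. We use no result from either work. Apart from standard facts about amalgams, small cancellation and hyperbolic groups, we need only Clapham's theorem, which is also the starting point of \cite{OS1}: {\em a finitely generated group with solvable word problem embeds into a finitely presented group with solvable word problem} (\cite{Cl}; see also \cite{AC}).

The new step is Lemma \ref{main}, a modification of Higman's ``rope trick'' \cite{Hi}. Higman forces the relations of $G$ by making a subgroup conjugate to the graph of a homomorphism from that subgroup onto $G$. Collins \cite{Co2} found that the classical embeddings of this kind need not preserve solvability of the conjugacy problem. Instead of making the subgroup and the graph conjugate, we join them by a chain of three doubles of a Rips group \cite{Ri}. A conjugating element can then be recovered from its images in a hyperbolic group and in a free product. The conjugacy problem of Clapham's group never arises.

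\begin{remark}
The sequence of embeddings in the proof of Theorem \ref{th1}, including Lemma \ref{orders}, is taken from \cite{OS2}. Lemma \ref{trees} is standard (cf.\ \cite{Co1}). Lemma \ref{two} is the embedding of Higman, Neumann and Neumann \cite{HNN} with small cancellation words, which serve the same purpose in \cite{OS2}. The automorphisms in Lemma \ref{cover} are a version of Miller's machine \cite{Mi}. Lemma \ref{fibre} adapts a known argument relating conjugacy in fibre products to the power problem in the quotient; see Bridson \cite{Br} and the earlier papers \cite{BBMS,MM}. The memoir \cite{OS1} also treats unsolvable conjugacy problems and their Turing degrees, which we do not consider.
\end{remark}

\section{Proofs}

We write $x^y=y\iv xy$. A conjugator or a factorization that is known to exist can always be found by enumeration.

We use the normal form and conjugacy theorems for amalgams and HNN extensions \cite[IV.2]{LS}, \cite{Se}. An element is {\em elliptic} if it is conjugate into a vertex group, and {\em hyperbolic} otherwise. Two elements of vertex groups are conjugate if and only if they are joined by a {\em chain} of conjugations inside vertex groups and identifications of edge subgroups. In a free product, the following hold.

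\begin{itemize}
\item[(F1)] If $q\ne1$ and $q^c$ lie in free factors, then $q$, $q^c$ and $c$ lie in the same factor.
\item[(F2)] If $q$ and $q^c$ are hyperbolic and cyclically reduced, then $c$ is a power of $q$ times a prefix of $q$. So if the word problem is solvable, then for any hyperbolic $q,q'$ one can compute a finite set of elements $c$ such that the conjugators from $q$ to $q'$ are exactly the elements $q^jc$, $j\in\mathbb Z$.
\end{itemize}

\begin{lemma}\label{trees}
(1) Solvability of the power problem passes to finitely generated subgroups and to the direct product of two groups.

(2) Let $\Gamma$ be an amalgam or an HNN extension. Suppose that the vertex groups have solvable word problem, and that the edge subgroups are recursive and are identified by a computable isomorphism. Then reduced forms and cyclically reduced conjugates in $\Gamma$ are computable, and the vertex groups are recursive in $\Gamma$. If the vertex groups have solvable power problem, then so does $\Gamma$. All these algorithms are obtained uniformly from the given ones.
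\end{lemma}

\begin{proof}
(1) For a direct product, intersect the two sets of exponents.

(2) Reduction requires only membership tests in the edge subgroups. To solve $u^n=v$, conjugate both elements so that $u$ is cyclically reduced. If $u$ lies in a vertex group, test whether $v$ lies there too, and use the algorithm for that group. Otherwise the reduced length of $u^n$ is $|n|$ times that of $u$, so at most two values of $n$ have to be tried.
\end{proof}

\begin{lemma}\label{orders}
A countable group $G$ with solvable power problem embeds into a countable group with solvable power and conjugacy problems.
\end{lemma}

\begin{proof}
Take new letters $t_1,t_2,\dots$ and list all pairs $(u_k,v_k)$ of words in these letters and the generators of $G$, so that the $k$-th pair involves $t_j$ only for $j<k$. Let $G_0=G$. Put $G_k=\la G_{k-1},t_k\mid u_k^{t_k}=v_k\ra$ if $u_k$ and $v_k$ have the same order in $G_{k-1}$, and $G_k=G_{k-1}*\la t_k\ra$ otherwise. By Lemma \ref{trees}, the power problem in $G_k$ is solvable uniformly in $k$, so it is solvable in $\bigcup G_k$. Two elements of this union are conjugate if and only if their orders are equal.
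\end{proof}

\begin{lemma}\label{two}
A countable group $G$ with solvable conjugacy problem embeds into a $2$-generated group $\widehat G$ with solvable conjugacy problem. If $G$ is finitely presented, or has solvable power problem, then the same is true of $\widehat G$.
\end{lemma}

\begin{proof}
Let $g_1,g_2,\dots$ be the generators of $G$. The free product $\Gamma=G*\la a\ra*\la b\ra$ has solvable conjugacy problem. Its {\em letters} are $a^{\pm1}$, $b^{\pm1}$ and the non-trivial elements of $G$, and $|x|$ is the number of letters in the reduced form of $x$. For each $g_i$ put $n=20i$ and
\begin{align*}
u_i&=b\,a^{n+1}b^{n+2}a^{n+3}b^{n+4}a^{n+5}b^{n+6}a^{n+7}\,b,\\
v_i&=a\,b^{n+11}a^{n+12}b^{n+13}a^{n+14}b^{n+15}a^{n+16}\,g_i\,b^{n+17}\,a.
\end{align*}
Let $U=\la a,u_1,u_2,\dots\ra$ and $V=\la b,v_1,v_2,\dots\ra$.

1. Call the syllables with exponents $n+2,\dots,n+6$ and $n+12,\dots,n+16$ {\em inner}. In a reduced product of the generators of $U$, call the factors $a^{\pm1}$ {\em free letters}, and do the same for the factors $b^{\pm1}$ in the case of $V$. Cancellation occurs only between generators with different indices and opposite signs, and it stops at their outermost long syllables. So all inner syllables and free letters survive. If the product is cyclically reduced, they survive cyclic reduction in $\Gamma$ as well.

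Thus $U$ and $V$ are free on the given generators. Moreover, if $x$ lies in $U$ or $V$ (respectively, is conjugate into it), then $x$ is equal (respectively, conjugate) to a product of at most $|x|$ of its generators with indices at most $|x|$. Both properties are therefore decidable. Hence Lemma \ref{trees} applies to
$$\widehat G=\la \Gamma,t\mid a^t=b,\ u_i^t=v_i\ (i=1,2,\dots)\ra .$$
This group is generated by $a$ and $t$, and it inherits finite presentability and solvability of the power problem from $G$.

2. Let $u\in U'$ and $v\in U''$, where $U',U''\in\{U,V\}$. Let $x\in\Gamma$, with $x\notin U'$ if $U'=U''$. We claim that
\begin{equation}\label{bound1}
|u|\le 27m,\quad\text{where } m=|x|+|uxv|.
\end{equation}
The reduced form of $u$ splits as $pqr$, where $|p|+|r|\le m$ and $q$ cancels against a subword of $v$ in the product $uxv$.

Consider an occurrence of $u_i^{\pm1}$ or $v_i^{\pm1}$ in $u$, and four consecutive inner syllables of it. Suppose that $q$ contains the middle two and a letter on each side of them. Then their inverses are syllables of $v$. One of these is inner in $v$, because every $b$-syllable of length greater than $2$ in an element of $U$ is inner, and so is every such $a$-syllable in an element of $V$. The exponent of an inner syllable determines the generator and the position in it. So this generator cancels against its own inverse in $v$. Then $U'=U''$, and the part of the product between the two is trivial, giving $x\in U'$, a contradiction.

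Thus each such occurrence has a syllable of length greater than $20i$ inside $p$ or $r$. As $|u_i|,|v_i|\le 13\cdot 20i$, the word $u$ has at most $13m$ non-free letters. By symmetry, so does $v$. A free letter of $u$ cannot cancel a free letter of $v$, since this would again give $U'=U''$ and $x\in U'$. So $u$ has at most $m+13m$ free letters, and (\ref{bound1}) follows.

3. By Collins' lemma \cite[Theorem IV.2.5]{LS}, two cyclically reduced hyperbolic elements $x_1t^{\pm1}\cdots x_kt^{\pm1}$ and $x_1't^{\pm1}\cdots x_l't^{\pm1}$ are conjugate if and only if, after a cyclic shift of the second, they are conjugate by an element $e$ of the associated subgroup determined by the last $t$-letter. Then $x_1'=e\iv x_1e'$, where $e'$ lies in the associated subgroup determined by the first $t$-letter. As the word is cyclically reduced, (\ref{bound1}) applies, and leaves finitely many $e$ to try.

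If $1\ne u\in U'$ and $u^x=v\in U''$, then $u^jxv^{-j}=x$ for all $j$. So $U'=U''$ and $x\in U'$ by (\ref{bound1}). Consequently a chain starting at $u\in U$ meets only the $\Gamma$-conjugacy classes of $u$ and $u^t$. A chain starting at an element not conjugate into $U$ or $V$ stays in one $\Gamma$-conjugacy class. By part 1, conjugacy of elliptic elements is decidable too.
\end{proof}

The next lemma puts Clapham's theorem into the form that we need.

\begin{lemma}\label{cover}
Let $G$ be a finitely generated group with solvable word problem. There are a finitely presented group $H$ with solvable power problem, a finitely generated recursive subgroup $L\le H$, and an epimorphism $\pi\colon L\to G$ whose kernel is the normal closure in $L$ of a finite set.
\end{lemma}

\begin{proof}
By Clapham's theorem, $G$ is generated by a subset $X_0\subseteq X$ in a finitely presented group $\la X\mid R\ra$ with solvable word problem. Let $\mathcal R$ be the normal closure of $R$ in the free group $F(X)$; it is recursive. Let $W$ be free on $X\cup\{x,y,z,t\}$, let $\Phi=\la X_0,x,y,z,t\ra$, and put
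$$\mu(u)=x\,u\,y\,u\iv z\,u\,t\qquad (u\in F(X)).$$
For $p,q\in F(X)$, the automorphism of $W$ that fixes $X$ and sends
$$x\mapsto xp,\qquad y\mapsto q\iv yq,\qquad z\mapsto p\iv zp,\qquad t\mapsto q\iv t$$
takes $\mu(u)$ to $\mu(puq\iv)$. Let $\Theta$ be a free group whose basis acts on $W$ by the automorphisms with $(p,q)=(a,a)$, $a\in X$, and $(p,q)=(r,1)$, $r\in R$. The group $\Lambda=W\rtimes\Theta$ is finitely presented. It is an iterated HNN extension of $W$, so it has solvable power problem. The $\Theta$-orbit of $\mu(1)$ is $\{\mu(u):u\in\mathcal R\}$. Hence the finitely generated subgroup $J=\la\mu(1),\Theta\ra$ equals $J_0\rtimes\Theta$, where $J_0=\la\mu(u):u\in\mathcal R\ra$.

In a product $\mu=\mu(u_1)^{\pm1}\cdots\mu(u_n)^{\pm1}$ without adjacent mutually inverse factors, all the middle blocks $(yu_i\iv z)^{\pm1}$ survive free reduction. So $n+\sum|u_i|\le|\mu|$, and $J_0$ is recursive.

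If $u_1\notin F(X_0)$, then a letter that is not in $\Phi$ precedes the first block. In this case, for every $\phi\in\Phi$, all blocks survive in $\phi\mu$, and $\phi\mu\notin\Phi$. Every element of $J_0$ is an element of
$$\Xi=\la\mu(u):u\in\mathcal R\cap F(X_0)\ra\le\Phi$$
followed by such a product $\mu$ or by $1$. It follows that $\Phi\cap J=\Xi$. It also follows that $w\in\Phi J_0$ can be decided by trying the finitely many $\mu$ with $u_i\in\mathcal R$ and $n+\sum|u_i|\le|w|$. So membership in $J$ and in $\Phi J=\Phi J_0\Theta$ is decidable.

Let $H=\Lambda*_J\Lambda'$ be the double of $\Lambda$ along $J$. It is finitely presented and has solvable power problem by Lemma \ref{trees}. By the normal form theorem, $L=\la\Phi,\Phi'\ra$ equals $\Phi*_\Xi\Phi'$, and $L\cap J=\Xi$. A reduced product $\lambda_1\cdots\lambda_n\notin J$ with, say, $\lambda_1\in\Lambda$ can lie in $L$ only if $\lambda_1=\phi j$ for some $\phi\in\Phi$, $j\in J$. Removing $\phi$ shortens the product, so $L$ is recursive by induction. Finally, killing $x,y,z,t$ and the generators of $\Phi'$ turns $L$ into $\la X_0\mid \mathcal R\cap F(X_0)\ra=G$.
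\end{proof}

We shall use the following facts about a torsion-free hyperbolic group. Its conjugacy and power problems are solvable, roots can be extracted in it, and the centralizer of an element $k\ne1$ is cyclic \cite{Ly}, \cite[III.$\Gamma$]{BH}. A generator of this centralizer is computable. Indeed, the translation numbers of non-trivial elements have a lower bound $\tau>0$ \cite[III.$\Gamma$.3.17]{BH}, so $k_0^m=k$ implies $m\le|k|/\tau$.

\begin{lemma}\label{rips}
Let $L$ be a finitely generated subgroup of a finitely presented group $H$. There are a torsion-free hyperbolic group $K$, a finitely generated normal subgroup $M$ with $K/M=H$, and a free subgroup $F\le K$ with a finite basis $A$ that maps onto $L$, such that:

(1) if $k\in K\setminus F$ and $u,v\in F$, then $|u|\le|k|+|ukv|$;

(2) $F$ is recursive and malnormal, that is, $F\cap F^k=1$ for $k\notin F$;

(3) it is decidable whether an element of $K$ is conjugate into $F$.

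\noindent Here $|\cdot|$ is a word length on $K$ that extends the length on $F$ in the basis $A$.
\end{lemma}

\begin{proof}
Write $H=\la X\mid R\ra$, where a subset $A\subseteq X$ generates $L$. Following Rips \cite{Ri}, let $K$ have generators $X\cup\{\alpha,\beta\}$ and relations equating each of the words
$$r\ \ (r\in R),\qquad x^{\pm1}\alpha x^{\mp1},\quad x^{\pm1}\beta x^{\mp1}\ \ (x\in X)$$
with a long word in $\alpha,\beta$. These words can be chosen so that the presentation satisfies $C'(1/24)$, no relator is a proper power, and at most a quarter of the letters of each relator are $X$-letters. Then $K$ is torsion-free and hyperbolic, and $M=\la\alpha,\beta\ra$ is normal with quotient $H$. Put $F=\la A\ra$.

Let $\Delta$ be a reduced van Kampen diagram, and let $\Sigma$ be the sum of the perimeters of its cells. By Greendlinger's lemma \cite[V.4]{LS}, if $\Delta$ has cells, then one of them has all but at most three pieces of its contour on $\partial\Delta$. Removing such cells one by one, we see that $\Delta$ has at most $\Sigma/8$ interior edges. So at least $3\Sigma/4$ edges lie both on a cell and on $\partial\Delta$. At most $\Sigma/4$ of these are $X$-edges, and hence at least $\Sigma/2$ are labeled by $\alpha^{\pm1},\beta^{\pm1}$. In particular, a diagram whose boundary has only $X$-edges has no cells, so $F$ is free on $A$.

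Now let $\Delta$ be a diagram for an equality $uwv=w'$, where $u,v$ are reduced words in $A^{\pm1}$, and either $w\notin F$ or $v$ is empty. By the above count, the number of edges of the side $u$ that lie on cells is at most the number of letters $\alpha^{\pm1},\beta^{\pm1}$ in $w$ and $w'$. Each other edge of this side is traversed a second time by $\partial\Delta$. This cannot happen on the side $u$, since $F$ is free, or on the side $v$, since then $w\in F$. So it happens at an $X$-letter of $w$ or $w'$. Therefore $|u|\le|w|+|w'|$.

This proves (1). With $w$ and $v$ empty, it shows that $F$ is isometrically embedded, and hence recursive. If $1\ne u\in F$ and $u^k=v\in F$, then $u^nkv^{-n}=k$ for all $n$, so $k\in F$ by (1). Finally, if $k^c=u\in F$ with $u$ cyclically reduced, then $n|u|\le n|k|+2|c|$ for all $n>0$. Thus $|u|\le|k|$, and (3) reduces to finitely many instances of the conjugacy problem in $K$.
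\end{proof}

Let $M$ be a normal subgroup of any group $K$, and let $k\mapsto\bar k$ be the map onto $H=K/M$. For a group $C$, consider an amalgam of finitely many factors over the common subgroup $M$, and its quotient:
$$Y=(K\times C)*_MK*_M\dots*_MK,\qquad Q=Y/M=(H\times C)*H*\dots*H.$$
Let $\sigma\colon Y\to Q$ be the quotient map. Let $\rho\colon Y\to K$ and $\eps\colon Q\to H$ kill $C$ and be the identity on each copy of $K$ and $H$, respectively. Since $\rho$ is the identity on $M=\ker\sigma$, the pair $(\rho,\sigma)$ identifies $Y$ with a fibre product:
\begin{equation}\label{fp}
Y=\{(k,q)\in K\times Q : \bar k=\eps(q)\}.
\end{equation}
Each free factor of $Q$ is mapped onto $H$ by $\eps$. Hence
\begin{itemize}
\item[(F3)] an elliptic element of $Q$ can be conjugated into a free factor by an element of $\ker\eps$.
\end{itemize}

\begin{lemma}\label{fibre}
Suppose that $K$ is torsion-free hyperbolic, $H$ has solvable power problem, and $C$ is finitely generated and has solvable conjugacy problem. Then $Y$ has solvable conjugacy problem. If $C$ has solvable power problem, then so does $Y$.
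\end{lemma}

\begin{proof}
The last statement follows from (\ref{fp}) and Lemma \ref{trees}. Let $x=(k,q)$ and $x'=(k',q')$ be elements of $Y$. Solving the conjugacy problem in $K$, we may assume that $k=k'$. We may also assume that $q,q'$ are both hyperbolic, or both elliptic and non-trivial, since the other cases are immediate.

If $k=1$, the question is whether $q$ and $q'$ are conjugate in $Q$. For hyperbolic elements, use (F2). Elliptic elements of $\ker\eps$ are conjugate into $C$, and by (F1) the question becomes one of conjugacy in $C$.

Let $k\ne1$. Compute a generator $k_0$ of its centralizer, with $k=k_0^m$ and $m>0$. Multiplying a conjugator from $x$ to $x'$ on the left by a power of $x$, we can make its first coordinate $k_0^i$ with $0\le i<m$. After replacing $x$ by each of $m$ conjugates, it therefore remains to decide whether $q^c=q'$ for some $c\in\ker\eps$.

If $q,q'$ are hyperbolic, then by (F2) we have to decide whether $\eps(c)\in\la\eps(q)\ra$ for one of finitely many $c$. This is the power problem in $H$. If they are elliptic, we move them into free factors by (F3). By (F1) they must then lie in the same factor, which also contains $c$. So either this factor is $H\times C$ and $c\in C$, or $c=1$. The conjugacy algorithm for $C$ finishes the job.
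\end{proof}

From now on, $H,L,\pi$ are as in Lemma \ref{cover}, and $K,M,F,A$ are as in Lemma \ref{rips}. Put $N=F\cap M$, so that $F/N=L$. The double
$$D=K*_MK'$$
is finitely presented. It is a group of the form $Y$, with $C=1$ and $Q=H*H'$, so its conjugacy and power problems are solvable. Let $S=L*L'\le Q$ and $E=\la F,F'\ra=F*_NF'\le D$. Then
$$E=\{(k,q)\in D: k\in F,\ q\in S\}.$$
Indeed, $\sigma(E)=S$, and an element $(k,1)\in D$ with $k\in F$ lies in $N$. In particular, $E$ is recursive.

\begin{lemma}\label{edge}
(1) Elements of $E$ that are conjugate in $D$ are conjugate in $E$.

(2) It is decidable whether an element of $D$ is conjugate into $E$.
\end{lemma}

\begin{proof}
Let $q\in S$ be hyperbolic. It can be cyclically reduced inside $S$. So by (F2), all its cyclically reduced conjugates lie in $S$, and $q^c\in S$ only if $c\in S$.

(1) Let $e=(f,q)\ne1$ and $e^d$ lie in $E$, where $d=(k,c)$. If $f=1$, then $q$ is hyperbolic, so $c\in S$. Any element of $E$ with second coordinate $c$ can then replace $d$.

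If $f\ne1$, then $k\in F$ by malnormality, and so $\eps(c)\in L$. When $q=1$, we have $e^d=e^k$. When $q$ is hyperbolic, $c\in S$. When $q\ne1$ is elliptic, (F1) gives $c\in ShS$ with $h$ in a free factor of $Q$; then $\eps(h)\in L$, so again $c\in S$. In the last two cases $d\in E$.

(2) Let $(k,q)\in D$. By Lemma \ref{rips}(3) we may assume that $k\in F$. If $q$ is elliptic, then (F3) conjugates $(k,q)$ into $E$. Otherwise find $c$ such that $q^c$ is cyclically reduced. If $q^c\notin S$, the answer is negative. If $q^c\in S$, the elements conjugating $q$ into $S$ form the coset $cS$. For $k=1$ the answer is then positive. For $k\ne1$, the first coordinate of a conjugator must lie in $F$, so the answer is positive exactly when $\eps(c)\in L$.
\end{proof}

\begin{lemma}\label{main}
A finitely generated group $G$ with solvable conjugacy problem embeds into a finitely presented group $P$ with solvable conjugacy problem. If $G$ has solvable power problem, then so does $P$.
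\end{lemma}

\begin{proof}
1. {\em The group $P$.} Take copies $F_1,F_2$ of $F$ and put
$$B=(F\times G)*_NF_1*_NF_2,\qquad B/N=(L\times G)*L_1*L_2 .$$
This is again a group of the form $Y$, with $F,N,L,G$ in place of $K,M,H,C$. So Lemma \ref{fibre} applies to it, and we keep the notation $\rho,\sigma,\eps$. The factor $F\times G$ contains two more copies of $F$,
$$F_0=F\times1,\qquad F_3=\{(f,\pi(\bar f)):f\in F\}.$$
All four subgroups $F_j$ contain $N$, and $\eps$ maps each $L_j=\sigma(F_j)$ isomorphically onto $L$. For $i=1,2,3$ let
$$S_i=L_{i-1}*L_i,\qquad E_i=\la F_{i-1},F_i\ra=\sigma\iv(S_i).$$
Each $E_i$ is a recursive subgroup of $B$. It is naturally isomorphic to $E$, both being the fibre product of $F$ and $L*L'$ over $L$.

Take three copies $D_1,D_2,D_3$ of $D$. Define $P$ by amalgamating each $D_i$ with $B$ along $E=E_i$. Thus $P$ is a tree of groups with center $B$ and three leaves, and $G\le B\le P$. The maps $\rho$ agree on the subgroups $E_i$ and define a homomorphism $\rho\colon P\to K$. By Lemmas \ref{trees} and \ref{fibre}, the word problem in $P$ is solvable, and the power problem is solvable if it is solvable in $G$.

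\medskip
2. {\em Finite presentation.} For $a\in A$, let $a_j$ be its copy in $F_j$, and let $g_a=\pi(\bar a)\in G$. By Lemma \ref{cover}, $G$ is defined on the generators $g_a$ by the relators $w\in N$ and a finite set $Z$ of further relators.

Generate $P$ by the $g_a$ and the generators of $D_1,D_2,D_3$; note that $a_{i-1}$ and $a_i$ are among the generators of $D_i$. Impose the finitely many relations of the $D_i$, identify the two copies of each $a_1$ and of each $a_2$, and add
$$a_3=a_0g_a,\qquad [a_0,g_{a'}]=1,\qquad z(g_a)=1\qquad(a,a'\in A,\ z\in Z).$$
These relations hold in $P$. For $w\in N$ they imply
$$w(a_0)=w(a_1)=w(a_2)=w(a_3)=w(a_0)\,w(g_a),$$
and hence $w(g_a)=1$. So they imply all relations of $B$, and therefore they present $P$.

\medskip
3. {\em Elliptic elements.} Given two elements of vertex groups, use Lemma \ref{edge}(2) to move them into $B$ if possible. If an element of $D_i$ is not conjugate in $D_i$ into $E_i$, then a chain starting at it never leaves $D_i$, and we use the conjugacy algorithm for $D$. In a chain joining two elements of $B$, each passage through $D_i$ can be replaced by a conjugation in $E_i$, by Lemma \ref{edge}(1). So in this case we use the conjugacy algorithm for $B$.

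\medskip
4. {\em Hyperbolic elements.} Such an element can be effectively conjugated to a cyclically reduced product
$$p=d_1b_1\cdots d_nb_n,\qquad d_j\in D_{i_j}\setminus E_{i_j},\quad b_j\in B,$$
where $b_j\notin E_{i_j}$ whenever $i_j=i_{j+1}$ (indices modulo $n$). Let $p'=d_1'b_1'\cdots$ be another such product. A conjugator maps one axis in the Bass--Serre tree onto the other. Hence $p$ and $p'$ are conjugate if and only if, after a cyclic shift of $p'$, they have the same sequence $i_1,\dots,i_n$ and
\begin{equation}\label{conj}
p'=p^e\quad\text{for some } e\in E_{i_1}.
\end{equation}
It suffices to decide (\ref{conj}). By the normal form theorem, it implies
\begin{equation}\label{ends}
d_1'\in e\iv d_1E_{i_1},\qquad b_n'\in E_{i_n}b_ne .
\end{equation}

We need an observation about a free product of groups $Q_j$ and two subgroups $T,T'$, each generated by its intersections with the factors. Call $y\ne1$ {\em trimmed} if its first syllable is not in $T$, its last syllable is not in $T'$, and $y\notin(T\cap Q_j)(T'\cap Q_j)$ for all $j$. Then no syllable of $y$ disappears in a product $tyt'$ with $t\in T$, $t'\in T'$. Comparing numbers of syllables in both directions, we get:
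\begin{itemize}
\item[($*$)] if $y$ is trimmed and $y'=tyt'$ is trimmed or trivial, then $y'$ is trimmed, $t$ lies in the factor containing the first syllable of $y$, and $t'$ lies in the factor containing the last one.
\end{itemize}
We apply this to $T=T'=S$ in $H*H'$, and to pairs of the subgroups $S_i$ in $B/N$. Since $L_0L_3=L_3L_0=L\times G$, all the sets $(T\cap Q_j)(T'\cap Q_j)$ are recursive. So, by stripping syllables from both ends, we can effectively write any element as $t_0yt_0'$ with $t_0\in T$, $t_0'\in T'$ and $y$ trimmed or trivial.

\medskip
5. {\em Suppose that $\rho(d_j)\notin F$ for some $j$.} Having shifted $p$ at the outset, we may assume that $j=1$. By (\ref{ends}) and Lemma \ref{rips}(1), there are only finitely many possibilities for $\rho(e)$, and we can list them. Fix one. We show that it leaves at most two candidates for $\sigma(e)$.

Take $T=S_{i_n}$ and $T'=S_{i_1}$. Write $\sigma(b_n)=t_0ys_0$ and $\sigma(b_n')=t_1y's_1$, where $t_0,t_1\in T$, $s_0,s_1\in T'$, and $y,y'$ are trimmed or trivial. By (\ref{ends}),
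$$y'=tys,\quad\text{where } t\in T \text{ and } s=s_0\,\sigma(e)\,s_1\iv\in T'.$$
If $y$ or $y'$ is trimmed, then $s$ lies in a free factor by ($*$). If $y=y'=1$, then $s\in T\cap T'$, and $i_n\ne i_1$ because $p$ is cyclically reduced. But
$$S_1\cap S_2=L_1,\qquad S_2\cap S_3=L_2,\qquad S_1\cap S_3=L_0\cap L_3,$$
so $s$ again lies in a free factor. Thus $s\in L_{i_1-1}\cup L_{i_1}$.

The map $\eps$ is injective on each of these two subgroups, and $\eps(s)$ is known because $\eps(\sigma(e))=\overline{\rho(e)}$. This gives at most two candidates for $s$, hence for $\sigma(e)$, hence for $e$. We test them using the word problem in $P$.

\medskip
6. {\em Suppose that $\rho(d_j)\in F$ for all $j$.} Take $T=T'=S$ in $H*H'$. Write $\sigma(d_1)=t_0ys_0$ and $\sigma(d_1')=t_1y's_1$ as before. Since $d_1\notin E$ and $\rho(d_1)\in F$, we have $y\ne1$. Since $\eps(y)\in L$, the trimmed element $y$ has at least two syllables. By (\ref{ends}),
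$$y'=tys,\quad\text{where } t=t_1\iv\sigma(e)\iv t_0\in S \text{ and } s\in S.$$
By ($*$), $t=h'h\iv$, where $h$ and $h'$ are the first syllables of $y$ and $y'$. This determines $\sigma(e)$. So either (\ref{conj}) has no solution, or we find $e_0\in E_{i_1}$ such that every solution has the form $e=e_0\nu$ with $\nu\in N$. Put $p_0=p^{e_0}$.

The subgroup $N$ is normal in $B$. It is also normalized by each $d_j$, since $d_j$ acts on the normal subgroup $M$ of $D_{i_j}$ as $\rho(d_j)\in F$ does. Hence $p_0$ normalizes $N$, and $p_0^\nu\in p_0N$ for all $\nu\in N$. As $\rho$ is injective on $p_0N$, the equality $p'=p_0^\nu$ is equivalent to
$$p_0\iv p'\in N\quad\text{and}\quad\rho(p')=\rho(p_0)^\nu .$$
The first condition is decidable and does not involve $\nu$. If it holds, the second is an equation in the free group $F$. The set of its solutions in $F$ is empty, or all of $F$, or a computable coset $\la f_0\ra c$. Such a coset meets $N$ if and only if $\bar c\in\la\bar f_0\ra$ in $L$. This is decidable because $H$ has solvable power problem.
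\end{proof}

\noindent{\em Proof of Theorem \ref{th1}.} Lemma \ref{orders} embeds $G$ into a countable group with solvable power and conjugacy problems. Now apply Lemma \ref{two}, then Lemma \ref{main}, then Lemma \ref{two} once more. Both problems remain solvable at each step. The first step makes the group finitely generated, the second makes it finitely presented, and the third makes it $2$-generated while keeping it finitely presented. \qed

\medskip

For Theorem \ref{th2}, apply the last three embeddings directly to $G$. \qed

\end{document}
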